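\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\usepackage[title,titletoc,toc]{appendix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ricden}{{\bf Ric}}
\newcommand{\lap}{\triangle}
\newcommand{\A}{C(\mathbb{T}_\theta^n)}
\newcommand{\Ai}{C^\infty(\mathbb{T}_\theta^n)}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mean}{\mathbf{m}}
\newcommand{\bs}{\mathbf{s}}

\title{The Ricci Flow on Noncommutative Tori is Ill-Posed}
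\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
We study the Ricci flow driven by the spectral Ricci density of a noncommutative torus, and show that short time existence fails in every dimension $n\geq 2$ and for every non-integral deformation matrix. There are open sets of metrics, accumulating at the flat metric, in which a generic metric of Sobolev class $H^s$ is not the initial value of any solution, even if the solution may lose about half of its derivatives. This holds for every natural choice of operator ordering. In dimension three it persists when the Ricci density is symmetrized, provided the Hodge star is unitary. The proof rests on an explicit formula for the principal symbol of the linearized Ricci density. The directions which classically are tangent to the diffeomorphism orbits become backward parabolic, at a rate determined by the modular operator. We also check the formula against its classical limit and against the known Ricci density of the three torus.
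\end{abstract}

\tableofcontents

\section{Introduction}

The curvature of a noncommutative torus is read off from the short time expansion of heat kernels. This line of work began with the Gauss-Bonnet theorem and the scalar curvature of the two torus \cite{CT,CM,FK}; see \cite{FKsurvey,CK} for surveys. Floricel, Ghorbanpour and Khalkhali \cite{FGK} used the Laplacian on 1-forms to define a Ricci density, and computed it for conformally flat two tori. Dong, Ghorbanpour and Khalkhali \cite{DGK} computed it for two families of metrics on the three torus. The introduction of \cite{FGK} asks for a Ricci flow based on this curvature. Flows of a single conformal factor in dimension two had been proposed in \cite{BM,CM}, but they do not involve the Ricci density.

In this paper we show that the resulting initial value problem
\begin{equation}\label{intro}
\partial_t g=-2\,{\rm Ric}(g),\qquad g(0)=g_0,
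\end{equation}
is ill-posed on every noncommutative torus, in every dimension $n\ge2$. Let $h$ be a small smooth selfadjoint element which is not central, and let $s\geq n+6$. We prove in Theorem \ref{main} that for a generic metric $g_0$ of class $H^s$ near $e^{-2h}I$, the problem \eqref{intro} has no solution on any time interval, even in the class $H^{(s+n)/2+3}$. On a closed manifold, by contrast, the flow exists for a short time from every initial metric \cite{Hamilton,DeTurck}.

To write down \eqref{intro} one needs the Ricci density of metrics whose entries do not commute, and this involves choices of operator ordering. The theorem covers all choices which are real, are invariant under rotations, and reduce to the classical formulas for numerical matrices. For the standard choice, built on the volume form of Ha and Ponge \cite{HP}, no smallness of $h$ is needed in dimensions two and three. The densities found in \cite{FGK,DGK} are selfadjoint but not symmetric matrices, so \eqref{intro} is a flow of Hermitian metrics. One might hope to repair it by symmetrizing the right hand side. In dimension three we show that this does not help, as long as the Hodge star is unitary.

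The mechanism is the following. The Ricci density is
$$\ricden=a_2(\lap_0)\,I-a_2(\lap_1),$$
where $a_2(\lap_p)$ is the second heat density of the Laplacian on $p$-forms. Classically, a perturbation of frequency $q$ and of the form $q\otimes v+v\otimes q$ comes from a diffeomorphism, and at leading order it neither grows nor decays under the flow. Now let the metric be $\sigma^2I$, and consider perturbations on which left and right multiplication by $\sigma$ act as the numbers $a$ and $b$. We find that the modes $v\otimes q$ and $q\otimes v$, with $v\perp q$, grow at the rates
\begin{equation}\label{introrate}
\pm\frac{n}{6ab}\,\log\frac ab\;|q|^2,
\end{equation}
up to terms of order $\log^2(a/b)\,|q|^2$. So the equation is backward parabolic in some directions as soon as the modular operator $x\mapsto\sigma x\sigma^{-1}$ is not the identity.

Passing from an unstable symbol to ill-posedness is a classical theme \cite{Lax,Mizohata}, and we follow the high frequency method used for nonlinear equations in \cite{Metivier}. Here, however, the symbol is a non-normal operator on an infinite dimensional space, and its unstable spectrum could disappear under a small perturbation of the metric. We exclude this by a trace argument on finite sections, in the spirit of \cite{Arveson}. Heat coefficients of operators with non-scalar leading symbol were studied earlier in \cite{AB,IM}. We do not decide whether there is a $C^\infty$ metric with no $C^\infty$ solution; Remark \ref{scope} describes the limits of the theorem.

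Section 2 defines the Ricci density of a general metric and the class of flows. In Section 3 we compute the linearized Ricci density at conformally flat metrics and locate its unstable modes. Section 4 contains the nonlinear argument and the main theorem. The explicit functions in dimension three are collected in Appendix A.

\section{Preliminaries}

We first fix notation and introduce an algebra of operators which will contain all our symbols. We then define the Ricci density and its flows.

\subsection{Noncommutative tori}

Let $n\geq2$ and let $\theta$ be a real skew-symmetric $n\times n$ matrix. The $C^*$-algebra $\A$ is generated by unitaries with $u_ku_j=e^{2\pi i\theta_{jk}}u_ju_k$. It is noncommutative exactly when $\theta$ has a non-integral entry. We write $u^m=u_1^{m_1}\cdots u_n^{m_n}$ and use the derivations $\delta_j(u^m)=m_ju^m$. The subalgebra $\Ai$ of rapidly decreasing series is a Fr\'echet algebra with continuous inversion, closed under holomorphic functional calculus \cite{Connes1980,HP}. For $x=\sum x_mu^m$ put
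$$\|x\|_s^2=\sum_m(1+|m|^2)^s|x_m|^2,$$
and let $H^s$ be the corresponding Sobolev space. Norms without a subscript are operator norms. By the Cauchy-Schwarz inequality, $\|x\|\leq C\|x\|_s$ for $s>n/2$.

Let $V$ be a finite dimensional Hilbert space, so that $H^0\otimes V=\ell^2(\mathbb Z^n;V)$. Denote left and right multiplication by $L$ and $R$. Let $\cB$ be the $*$-algebra of operators
$$T=\sum_{k,l}L_{u^k}R_{u^l}\otimes c_{kl},\qquad c_{kl}\in{\rm End}(V)\ \text{ rapidly decreasing}.$$
It is closed under exponentials. Every $T\in\cB$ is a sum $\sum_kT^{(k)}$, where $T^{(k)}$ shifts frequencies by $k$ and $\|T^{(k)}\|$ is rapidly decreasing.

The diagonal block of $T$ at the frequency $m$ is an absolutely convergent series in the characters $e^{2\pi ik\cdot\theta m}$. Hence the diagonal of any $T$ in the norm closure $\overline\cB$ is an almost periodic function of $m$. If $P_\Omega$ is the projection onto the frequencies in a cube $\Omega$, the mean
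$$\mean(T)=\lim_{|\Omega|\to\infty}\frac{\Tr(P_\Omega TP_\Omega)}{{\rm rank}\,P_\Omega}$$
therefore exists, uniformly in the position of $\Omega$. It is a state on $\overline\cB$. It is faithful, because a nonnegative almost periodic function with mean zero vanishes.

\subsection{De Rham complex and the Ricci density}

On $\Ai\otimes\Lambda^\bullet\mathbb C^n$ consider the differential $d=i\sum_j\delta_j\otimes(e_j\wedge\cdot)$ and its flat adjoint $d^*$. Inner products on $p$-forms, for $p=0,1,2$, are given by positive invertible weights $W_p\in\Ai\otimes{\rm End}(\Lambda^p\mathbb C^n)$. Transferred to the flat Hilbert spaces, the Laplacians of the complex are
\begin{equation}\label{laplacians}
\begin{aligned}
\lap_0&=W_0^{-1/2}d^*W_1d\,W_0^{-1/2},\\
\lap_1&=W_1^{1/2}d\,W_0^{-1}d^*W_1^{1/2}+W_1^{-1/2}d^*W_2d\,W_1^{-1/2}.
\end{aligned}
\end{equation}
The symbol complex is exact, so their principal symbols are positive and invertible for $\xi\ne0$. For $n=3$ and $W_p=e^{(2p-3)h}$ these are the operators $\tilde\lap_{p,h}$ of \cite[Section 3]{DGK}.

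Let $b_0+b_1+b_2+\cdots$ be the symbol of the parametrix of $\lap_p-\lambda$ in Connes' calculus \cite{Connes1980}. The second heat density is the selfadjoint element
\begin{equation}\label{a2}
a_2(\lap_p)=\frac1{(2\pi)^n}\int_{\mathbb R^n}\frac1{2\pi i}\int_\gamma e^{-\lambda}b_2(\xi,\lambda)\,d\lambda\,d\xi ,
\end{equation}
where $\gamma$ surrounds the positive axis and is oriented so that $(x-\lambda)^{-1}$ gives $e^{-x}$.

\begin{definition}
Following \cite{FGK,DGK}, the Ricci density of $W=(W_0,W_1,W_2)$ is
$$\ricden(W)=a_2(\lap_0)\,I-a_2(\lap_1)\in M_n(\Ai).$$
\end{definition}

\subsection{Ricci flows}

A \emph{metric} over a unital $C^*$-algebra $\mathcal C$ is a positive invertible element $g\in M_n(\mathcal C)$. We treat two cases together. In the \emph{Hermitian case} $V=M_n(\mathbb C)$. In the \emph{symmetric case} $V$ is the space of symmetric matrices. In both cases we use the metrics lying in $\mathcal C\otimes V$.

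By an \emph{expression} we mean a formula built from its variables and from constants by finitely many of the following operations: sums and products, forming matrices and taking their entries, holomorphic functional calculus, and integration of a continuous family over a compact parameter space.

\begin{definition}\label{natural}
A \emph{natural rule} consists of expressions $W_0(g),W_1(g),W_2(g)$ and $\Psi_g(Y)$, defined for all metrics $g\in\mathcal C\otimes V$ over all $\mathcal C$. The $W_p(g)$ are positive invertible weights, and $\Psi_g:M_n(\mathcal C)\to\mathcal C\otimes V$ is linear and preserves selfadjointness. We require:
\begin{enumerate}
\item[(N1)] For $\mathcal C=\mathbb C$ and $Y\in V$,
$$W_p(g)=\sqrt{\det g}\;\Lambda^p(g^{-1}),\qquad \Psi_g(Y)=(4\pi)^{n/2}(\det g)^{-1/2}g^{1/2}Yg^{1/2}.$$
\item[(N2)] The expressions commute with conjugation by constant orthogonal matrices.
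\item[(N3)] When $\mathcal C$ is a matrix algebra, real matrices are sent to real matrices.
\end{enumerate}
The \emph{Ricci flow} of the rule is the equation
\begin{equation}\label{flow}
\partial_tg=\cF(g),\qquad \cF(g)=-2\,\Psi_g\big(\ricden(W(g))\big).
\end{equation}
\end{definition}

The map $\Psi_g$ divides by the volume density and lowers an index. By (N1) and the Weitzenb\"ock formula, \eqref{flow} is Hamilton's equation for real metrics on the ordinary torus. Also by (N1), every natural rule gives $W_p=\sigma^{n-2p}$ at $g=\sigma^2I$. More generally it agrees with \cite{DGK} on both families of metrics considered there.

For a matrix $X$ let $\widehat X(v\wedge w)=Xv\wedge w+v\wedge Xw$. Let $\nu=\exp(\frac12\tr\log g)$ be the volume density of \cite{HP}. The \emph{standard Hermitian flow} is given by
\begin{gather*}
W_0=\nu,\qquad W_1=\nu^{1/2}g^{-1}\nu^{1/2},\qquad W_2=\nu^{1/2}\exp\big(-\widehat{\log g}\big)\nu^{1/2},\\
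\Psi_g(Y)=(4\pi)^{n/2}g^{1/2}\nu^{-1/2}Y\nu^{-1/2}g^{1/2}.
\end{gather*}
With these weights $\lap_0$ is the Laplace-Beltrami operator of \cite{HP}, transferred to the flat Hilbert space.

If $n=3$, identify $\Lambda^2\mathbb C^3$ with $\mathbb C^3$ by the cross product. The Hodge star $\omega\mapsto W_1\omega$ from 1-forms to 2-forms is then unitary if and only if $W_2=W_1^{-1}$. The \emph{standard symmetric flow} in dimension three has $W_0,W_1$ as above, $W_2=W_1^{-1}$, and the above $\Psi_g$ followed by $Y\mapsto\frac12(Y+Y^T)$.

\subsection{Pseudodifferential calculus and the structure of the equation}

Put $r_0=n/2+3$, so that $\|\delta^\beta w\|\le C\|w\|_{r_0}$ for $|\beta|\le2$. For $r\ge r_0$, a \emph{solution of class} $H^r$ is a curve of metrics in $C([0,T];H^r\otimes V)\cap C^1([0,T];H^0\otimes V)$, with $T>0$, which satisfies \eqref{flow}.

\begin{lemma}\label{structure}
For every natural rule,
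$$\cF(g)=\sum_{i\le j}\cS_{ij}(g)(\delta_i\delta_jg)+\mathcal Q(g,\delta g),$$
where $\mathcal Q$ is an expression which is quadratic in $\delta g$. Write $\cS(g)=\cS_{nn}(g)$.
\begin{enumerate}
\item[(a)] $\cS(g)\in\overline\cB$ depends continuously on $g$ in the operator norm, and $\cS(g)\in\cB$ if $g$ is smooth.
\item[(b)] Let $\bar g(t)$, $0\le t\le t_0$, be a smooth curve of smooth metrics. There are smooth curves $\cL_\beta(t)$ in $\cB$, with $\cL_{2e_n}=\cS(\bar g)$, such that for small $\|w\|_{r_0}$
$$\Big\|\cF(\bar g+w)-\cF(\bar g)-\sum_{|\beta|\le2}\cL_\beta\,\delta^\beta w\Big\|_0\le C\|w\|_{r_0}^2 .$$
\item[(c)] There is a smooth function $\bs:(0,\infty)^2\to{\rm End}(V)$, depending only on the rule, such that $\cS(\sigma^2I)=\bs(L_\sigma,R_\sigma)$ for all positive invertible $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The parametrix recursion gives $b_2$ as a polynomial in $b_0$, $\xi$, the $W_p^{\pm1/2}$ and their derivatives, with exactly two derivatives in each term. Moreover $b_2(\varrho\xi,\varrho^2\lambda)=\varrho^{-4}b_2(\xi,\lambda)$. Let $\Gamma$ be a closed contour in the right half plane which encloses the spectra of the principal symbol on $|\xi|=1$. Radial integration turns \eqref{a2} into a constant multiple of
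$$\int_{|\xi|=1}\int_\Gamma\lambda^{1-n/2}\,b_2(\xi,\lambda)\,d\lambda\,d\xi .$$
For $n=2$ the factor $\lambda^{1-n/2}$ is replaced by $\log\lambda$; here one uses $\int_\Gamma b_2\,d\lambda=0$ and Frullani's integral. Thus $\cF$ is an expression of the stated form.

By Cauchy's formula, an expression is locally built from sums, products, inverses and compact integrals. It is therefore holomorphic in the operator norm, and it takes smooth curves in $\Ai$ to smooth curves. By the Leibniz rule and the formula for the derivative of an inverse, its derivative is a compact integral of finite sums of maps $X\mapsto pXp'$, where $p,p'$ are expressions. This gives (a), and Taylor's formula gives (b). At $g=\sigma^2I$ the entries of all the $p,p'$ are holomorphic functions of $\sigma$, which gives (c).
\end{proof}

\section{The linearized Ricci density for conformally flat metrics}

In this section we determine the function $\bs$. The formulas of Section 2 are the same in every algebra with $n$ commuting derivations. We may therefore compute $\bs(a,b)$ with $2\times2$ matrix valued functions on $\mathbb R^n$, taking $\delta_j=-i\partial_j$ and the constant matrix $\sigma={\rm diag}(a,b)$. Let $\epsilon_{12}$ be the upper right matrix unit in this algebra. Then $L_\sigma$ and $R_\sigma$ act on $\epsilon_{12}$ as $a$ and $b$. The matrix units of $M_n(\mathbb C)$ are denoted by $E_{ij}$.

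\subsection{The symbol}

Perturb the weights $W_p=\sigma^{n-2p}$ by
\begin{equation}\label{perturb}
\dot W_p=(ab)^{n/2-p}\,e^{iq\cdot x}\,\epsilon_{12}\otimes A_p,\qquad (A_0,A_1,A_2)=(B,A,\widehat{A'}),
\end{equation}
where $B\in\mathbb C$ and $A,A'\in M_n(\mathbb C)$. Put
$$\alpha=\log(a/b),\qquad \rho=2\cosh\alpha,\qquad \mu^2=ya^2+(1-y)b^2,\qquad G=\tfrac12I+E_{nn},$$
and introduce the integrals
\begin{gather*}
J=\int_0^1y(1-y)\mu^{n-4}dy,\qquad J_0=\frac{n-4}2\,ab\int_0^1y(1-y)\mu^{n-6}dy,\\
J_-=\int_0^1y^2\mu^{n-4}dy,\qquad J_+=\int_0^1(1-y)^2\mu^{n-4}dy.
\end{gather*}

\begin{proposition}\label{symbol}
For $q=e_n$, the variation of $\ricden$ under \eqref{perturb} is $(4\pi)^{-n/2}ab\,e^{ix_n}\epsilon_{12}\otimes\cM$, where
\begin{equation}\label{M}
\begin{aligned}
\cM={}&\big(J_0-\tfrac12\rho J\big)A+e^\alpha J_-\,AE_{nn}+e^{-\alpha}J_+\,E_{nn}A\\
&+J\big(A'E_{nn}+E_{nn}A'-\tfrac n2A'+BG\big)+\big(J\,\tr(G(A-A'))-J_0B\big)I .
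\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Put $z=-\lambda$. By \eqref{laplacians}, $(z+\lap_p)^{-1}=W_p^{1/2}K_p^{-1}W_p^{1/2}$, where
$$K_0=zW_0+d^*W_1d,\qquad K_1=zW_1+W_1d\,W_0^{-1}d^*W_1+d^*W_2d .$$
The perturbation maps the second block at frequency $\xi_-=\xi$ to the first block at frequency $\xi_+=\xi+q$. Let $D_+=|\xi_+|^2+za^2$ and $D_-=|\xi_-|^2+zb^2$. The unperturbed symbols of $K_p$ on these blocks are the scalars $a^{n-2-2p}D_+$ and $b^{n-2-2p}D_-$. Hence the term $-K_p^{-1}\dot K_pK_p^{-1}$ contributes $-ab\,\mathcal N_p/(D_+D_-)$ to the variation of the resolvent symbol, where
\begin{align*}
\mathcal N_0={}&z\,ab\,B+\xi_+^TA\xi_-,\\
\mathcal N_1={}&z\,ab\,A+e^\alpha A\xi_-\xi_-^T+e^{-\alpha}\xi_+\xi_+^TA-B\xi_+\xi_-^T\\
&+(\xi_+^TA'\xi_-)I+(\xi_+\cdot\xi_-)A'-A'\xi_-\xi_+^T-\xi_-\xi_+^TA'.
\end{align*}
The last line is the matrix of $v\mapsto\iota_{\xi_+}\widehat{A'}(\xi_-\wedge v)$.

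The variation of $b_2$ is the term of degree two in the Taylor expansion in $q$ of the variation of the resolvent symbol. Varying the outer factors $W_p^{1/2}$ only adds constant multiples of $1/D_+$ and $1/D_-$. The integrals \eqref{a2} of these do not depend on $q$, so they do not contribute.

Let $\ell=y\xi_++(1-y)\xi_-$. Then $\xi_+=\ell+(1-y)q$, $\xi_-=\ell-yq$, and
$$\frac1{D_+D_-}=\int_0^1\frac{dy}{\big(|\ell|^2+y(1-y)|q|^2+z\mu^2\big)^2}.$$
The contour integral in \eqref{a2} is the inverse Laplace transform in $z$, evaluated at time $t=1$. It replaces the last integrand by
$$t\,\mu^{-4}\exp\Big(-t\,\frac{|\ell|^2+y(1-y)|q|^2}{\mu^2}\Big),$$
and it replaces a factor $z$ by $\partial_t$. The integral of this Gaussian over $\ell\in\mathbb R^n$ is
$$\pi^{n/2}\mu^{n-4}\,t^{1-n/2}\,e^{-ty(1-y)|q|^2/\mu^2},$$
and its covariance is $\mu^2I/(2t)$. Now take the term of degree two in $q$ and set $t=1$, $q=e_n$. Apart from a factor $(4\pi)^{-n/2}$, the monomials in $\mathcal N_p$ are replaced as follows:
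$$z\,ab\mapsto J_0,\qquad \xi_+\xi_-^T\mapsto-JG,\qquad \xi_-\xi_+^T\mapsto-JG,\qquad \xi_\pm\xi_\pm^T\mapsto-\tfrac12JI+J_\pm E_{nn}.$$
Applying these replacements to $\mathcal N_1-\mathcal N_0I$ gives \eqref{M}.
\end{proof}

The following case of the formula is the source of the instability. Put
$$\Upsilon=\tfrac12\big(e^\alpha J_--e^{-\alpha}J_+\big).$$

\begin{lemma}\label{vector}
Let $B=0$ and $A'=\kappa A$. Then
$$\cM=\Big(\big(\tfrac n2-1\big)\big(\cosh\alpha-\kappa\big)J\pm\Upsilon\Big)A,$$
with the upper sign for $A=E_{1n}$ and the lower sign for $A=E_{n1}$. Moreover
$$\Upsilon=(ab)^{n/2-2}\Big(\frac n{12}\,\alpha+O(\alpha^3)\Big).$$
\end{lemma}

\begin{proof}
By homogeneity we may assume $ab=1$, so that $\mu^2=ye^\alpha+(1-y)e^{-\alpha}$. The function $y(1-y)\big(ye^\alpha-(1-y)e^{-\alpha}\big)\mu^{n-4}$ vanishes at $y=0$ and $y=1$. Its derivative in $y$ is
$$\Big(\frac n2\rho\,y(1-y)-e^\alpha y^2-e^{-\alpha}(1-y)^2\Big)\mu^{n-4}-(n-4)y(1-y)\mu^{n-6}.$$
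Integrating over $[0,1]$ gives
$$J_0+\tfrac12\big(e^\alpha J_-+e^{-\alpha}J_+\big)=\tfrac n4\rho J.$$
The first assertion now follows from \eqref{M}. Next, $\Upsilon$ is the odd part of $\alpha\mapsto e^\alpha J_-$. The derivative of this function at $0$ is
$$\frac13+\frac{n-4}2\int_0^1y^2(2y-1)\,dy=\frac n{12}.\qedhere$$
\end{proof}

\begin{remark}
In the classical limit $a=b=1$ we have $J=\frac16$, $J_\pm=\frac13$ and $J_0=\frac{n-4}{12}$. For a symmetric perturbation $X$ of the flat metric, (N1) gives $B=\frac12\tr X$, $A=BI-X$ and $A'=\frac12BI-X$. Then \eqref{M} gives $\cM=\frac12X$ if $X$ is traceless and $Xe_n=0$. It gives $\cM=0$ for the diffeomorphism directions $X=E_{1n}+E_{n1}$ and $X=E_{nn}$. These are the values of the linearized Ricci tensor. A comparison with \cite{DGK} for $a\neq b$ is made in Appendix A.
\end{remark}

\subsection{Unstable modes}

We now perturb the metric by $\dot g=ab\,e^{ix_n}\epsilon_{12}\otimes X$. By (N2), the resulting variation of the weights has the form \eqref{perturb}. Furthermore the maps $X\mapsto A$ and $X\mapsto A'$ are scalar on each of three summands: the multiples of $I$, the traceless symmetric matrices, and the antisymmetric matrices. On the last two summands $B=0$. (For $n=2$ the traceless part of $A'$ has no effect, and there we take $A'=A$.) In the same way $\Psi_g$ acts as $(4\pi)^{n/2}(ab)^{1-n/2}\psi$, where $\psi$ is scalar on each summand. Proposition \ref{symbol} gives
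\begin{equation}\label{s}
\bs(a,b)X=-2(ab)^{1-n/2}\,\psi\,\cM .
\end{equation}

All the scalars just introduced are smooth functions of $(a,b)$. By (N3) they are real. Since the rule preserves selfadjointness, they are then symmetric in $a$ and $b$. So they differ from their classical values by $O(\alpha^2)$, locally uniformly. In particular, for traceless $X\in V$,
\begin{equation}\label{near}
A=-X+O(\alpha^2),\qquad A'=-X+O(\alpha^2),\qquad \psi X=X+O(\alpha^2).
\end{equation}

The real matrix $\bs(a,b)$ commutes with the group $O(n-1)$ fixing $e_n$. It therefore splits into blocks of three kinds:
\begin{itemize}
\item the \emph{scalar block}, on the span of $I$ and $E_{nn}$;
\item $n-1$ copies of the \emph{vector block}, on the span of $E_{1n}$ and $E_{n1}$, or of $E_{1n}+E_{n1}$ in the symmetric case;
\item real multiples of the identity on the traceless symmetric, and on the antisymmetric, matrices of size $n-1$.
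\end{itemize}

\begin{proposition}\label{unstable}
Consider either
\begin{enumerate}
\item[(i)] a natural rule in the Hermitian case, with $n\ge2$, or
\item[(ii)] a natural rule in the symmetric case, with $n=3$ and $W_2=W_1^{-1}$.
\end{enumerate}
There is $\varepsilon_0>0$ such that for $|\log a|,|\log b|<\varepsilon_0$ all eigenvalues of $\bs(a,b)$ are real, and one of them is positive if $a\neq b$.
\end{proposition}

\begin{proof}
At $a=b=1$ the scalar block is that of the classical Ricci flow. It sends ${\rm diag}(x,\dots,x,x')$ to $-{\rm diag}(x,\dots,x,(n-1)x)$, so its eigenvalues are $-1$ and $0$. They are distinct, and hence stay real nearby.

In case (i), Lemma \ref{vector} together with \eqref{s} and \eqref{near} shows that the vector block is
$$\frac{n\alpha}{6ab}\begin{pmatrix}1&0\\0&-1\end{pmatrix}+O(\alpha^2).$$
It vanishes for $\alpha=0$. For small $\alpha\ne0$ its determinant is negative, so its eigenvalues are real and of opposite signs. This is \eqref{introrate}.

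In case (ii), the cross product identifies $\widehat{A'}$ with $(\tr A')I-A'^T$. The relation $W_2=W_1^{-1}$ therefore gives $A'=A$ for traceless symmetric $X$. We apply Lemma \ref{vector} with $\kappa=1$, and note that the terms $\pm\Upsilon$ cancel on symmetrizing. By \eqref{s} and \eqref{near}, the vector block is a positive multiple of $(\cosh\alpha-1)J$.
\end{proof}

For the standard flows we can dispense with the restriction on $a$ and $b$.

\begin{proposition}\label{standard}
Consider the standard Hermitian flow with $n=2$ or $3$, or the standard symmetric flow. Then $\bs(a,b)$ has a positive eigenvalue whenever $a\ne b$. Moreover, on each compact subset of $(0,\infty)^2$, the real part of any non-real eigenvalue of $\bs(a,b)$ is smaller than the largest real eigenvalue by a fixed positive amount.
\end{proposition}

The proof is a direct computation, given in Appendix A.

\section{Nonexistence of solutions}

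Fix a natural rule and a real number $s\ge n+6$, and put
$$r=\frac{s+n}2+3=\frac s2+r_0 .$$
Note that $n+6\le r\le s$. Let $\cU_s$ be the set of metrics $g$ for which there is $\tau_0>0$ such that
\begin{equation}\label{Us}
\|T\|<|\mean(T)|^{1+\frac1{8s}},\qquad T=e^{\tau_0\cS(g)}.
\end{equation}
Since $|\mean(T)|\le\|T\|$, this forces $|\mean(T)|>1$. By Lemma \ref{structure}(a), the set $\cU_s$ is open in the operator norm. We first show that it contains the conformally flat metrics of interest, and then that the flow is ill-posed throughout it.

\subsection{Growth of wave packets}

\begin{lemma}\label{inU}
Let $h=h^*\in\Ai$ be non-central. In the situation of Proposition \ref{unstable} with $\|h\|<\varepsilon_0$, or in that of Proposition \ref{standard}, we have $e^{-2h}I\in\cU_s$.
\end{lemma}

\begin{proof}
Let $\sigma=e^{-h}$ and $\cS=\bs(L_\sigma,R_\sigma)$. Let $\Sigma$ be the joint spectrum of $L_\sigma$ and $R_\sigma$. As $L_\sigma\neq R_\sigma$, it contains a point with $a\ne b$. Hence the maximum $\Lambda$ of the real parts of the eigenvalues of $\bs$ on $\Sigma$ is positive. By the spectral radius formula, $\tau^{-1}\log\|e^{\tau\cS}\|\to\Lambda$ as $\tau\to\infty$.

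The faithful state $\mean$ defines a probability measure $\omega$ with support $\Sigma$, and
$$\mean(e^{\tau\cS})=\frac1{\dim V}\int_\Sigma\tr\,e^{\tau\bs(a,b)}\,d\omega .$$
Any non-real eigenvalue has real part at most some $\Lambda'<\Lambda$. For $0<\eta<\Lambda-\Lambda'$, there is a real eigenvalue larger than $\Lambda-\eta$ on a nonempty open subset of $\Sigma$. All real eigenvalues contribute positively to the integral, so
$$|\mean(e^{\tau\cS})|\ge c_\eta e^{(\Lambda-\eta)\tau}-e^{\Lambda'\tau}.$$
Thus $\tau^{-1}\log|\mean(e^{\tau\cS})|\to\Lambda$ as well, and \eqref{Us} holds for large $\tau_0$.
\end{proof}

For a positive integer $N$, let $P_N$ be the projection onto the frequencies in the cube $|m-Ne_n|_\infty\le N^{1/4}$. The next lemma turns a large mean into growth at these frequencies. It needs no normality and no arithmetic condition on $\theta$.

\begin{lemma}\label{growth}
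Let $T\in\cB$, $1<\vartheta<|\mean(T)|$ and $C_0>0$. For all large $N$,
$$\|T^jP_N\|\ge\vartheta^j-1\qquad\text{for }1\le j\le C_0\log N .$$
\end{lemma}

\begin{proof}
Let $\tilde T$ be the sum of the $T^{(k)}$ with $|k|_\infty\le N^{1/8}$. Then $\|T-\tilde T\|$ decays faster than any power of $N$. So for large $N$ we have $\|\tilde T\|\le\|T\|+1$, and $\|T^j-\tilde T^j\|\le1$ for all $j\le C_0\log N$.

Consider the finite matrix $M=P_N\tilde TP_N$, of size $D={\rm rank}\,P_N$. Let $P'$ be the projection onto the frequencies of the cube whose distance to its complement, in the norm $|\cdot|_\infty$, exceeds $C_0N^{1/8}\log N$. Then ${\rm rank}(P_N-P')=o(D)$ and $M^jP'=\tilde T^jP'$. It follows that all but $o(D)$ of the singular values $s_i(M^j)$ are at most $\|T^jP_N\|+1$. The others are at most $(\|T\|+1)^j$.

Weyl's inequality \cite{Weyl} states that the eigenvalues and singular values of a matrix satisfy $\sum|\lambda_i|^p\le\sum s_i^p$ for all $p>0$. Applied to $M^j$ with $p=1/j$, it gives
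$$\frac{|\Tr M|}D\le\frac1D\sum_is_i(M^j)^{1/j}\le\big(\|T^jP_N\|+1\big)^{1/j}+o(1),$$
uniformly in $j$. Since $\Tr M=\Tr(P_NTP_N)$, the left side tends to $|\mean(T)|>\vartheta$.
\end{proof}

\subsection{Nonlinear instability}

\begin{proposition}\label{inflation}
Let $g_*\in\cU_s$ be smooth. There are selfadjoint trigonometric polynomials $w_N\in\Ai\otimes V$ with $\|w_N\|_s\to0$, and times $t_N\to0$, with the following property. Given $M>0$, if $N$ is large enough then no solution $g$ of class $H^r$ on $[0,t_N]$ satisfies
\begin{equation}\label{assume}
\|g(0)-g_*-w_N\|_0\le N^{-s-2},\qquad \sup_{0\le t\le t_N}\|g(t)\|_r\le M .
\end{equation}
\end{proposition}

\begin{proof}
Constants may depend on $g_*$, $s$ and $M$, but not on $N$ or $g$.

\smallskip\noindent\emph{Step 1: the data.}
Let $\cS=\cS(g_*)$ and let $T=e^{\tau_0\cS}$ be as in \eqref{Us}. Choose $\vartheta$ with $1<\vartheta<|\mean(T)|$ and $\|T\|\le\vartheta^{1+1/(8s)}$. Put
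$$\Lambda=\frac{\log\|T\|}{\tau_0},\quad j_N=\Big\lceil\frac{s\log N}{\log\vartheta}\Big\rceil,\quad \tau_N=j_N\tau_0,\quad t_N=\frac{\tau_N}{N^2},\quad \varepsilon=N^{-s-1}.$$
Then $\Lambda>0$ and $\tau_N=O(\log N)$. We also have
\begin{equation}\label{upper}
\|e^{\tau\cS}\|\le Ce^{\Lambda\tau}\quad(\tau\ge0),\qquad e^{\Lambda\tau_N}\le CN^{s+1/8}.
\end{equation}
By Lemma \ref{growth}, for large $N$ there is $y_N$ in the range of $P_N$ with
\begin{equation}\label{lower}
\|y_N\|_0=1,\qquad \|e^{\tau_N\cS}y_N\|_0\ge N^s-1 .
\end{equation}
Define $w_N=\varepsilon(y_N+y_N^*)$. Then $\|w_N\|_s=O(1/N)$.

\smallskip\noindent\emph{Step 2: an a priori bound.}
Fix an integer $K\ge4s+16$. Solving \eqref{flow} recursively in powers of $t$, we obtain a polynomial $\bar g(t)=g_*+tg_1+\dots+t^Kg_K$ with smooth selfadjoint coefficients such that
$$\|\partial_t\bar g-\cF(\bar g)\|_0\le Ct^K$$
for small $t$. Suppose that $g$ satisfies \eqref{assume}, and let $w=g-\bar g$. Then $\|w\|_r\le C$, and by interpolation
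\begin{equation}\label{interp}
\|w\|_k\le C\|w\|_0^{1-k/r}\qquad(0\le k\le r).
\end{equation}
As long as $\|w\|_{r_0}$ is small, Lemma \ref{structure}(b) gives
\begin{equation}\label{weq}
\partial_tw=\sum_{|\beta|\le2}\cL_\beta(t)\delta^\beta w+\mathcal R,\qquad \|\mathcal R\|_0\le C\big(\|w\|_{r_0}^2+t^K\big).
\end{equation}
Since $r\ge2r_0-2$, we have $2-2r_0/r\ge1-2/r$. By \eqref{interp} and \eqref{weq}, the function $\phi(t)=\|w(t)\|_0+t^{r/2}$ therefore satisfies $\phi'\le C\phi^{1-2/r}$ almost everywhere. As $\phi(0)\le3\varepsilon$, we get $\phi(t)\le C(\varepsilon+t^{r/2})$. Now $\varepsilon\le N^{-r}$ and $r-r_0=s/2$, so that
\begin{equation}\label{apriori}
\|w(t)\|_0\le CN^{-r}(\log N)^{r/2},\qquad \|w(t)\|_{r_0}^2\le CN^{-s}(\log N)^r .
\end{equation}
In particular $\|w\|_{r_0}$ stays small. By continuity, \eqref{weq} and \eqref{apriori} hold on all of $[0,t_N]$.

\smallskip\noindent\emph{Step 3: localization in frequency.}
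Let $\xi=Ne_n$, and let $\chi$ be the Fourier multiplier
$$\chi(m)=\big(1+N^{-1/2}|m-\xi|\big)^{-K}.$$
We have $|\chi(m+k)/\chi(m)-1|\le CN^{-1/2}(1+|k|)^{K+1}$. The $\cL_\beta(t)$ are smooth curves in $\cB$ and $t_N\le1/N$. It follows that
$$\|\chi\cL_\beta(t)\chi^{-1}-\cL_\beta(0)\|\le CN^{-1/2}\qquad(0\le t\le t_N).$$
Next split the frequencies according to whether or not $|m-\xi|\le N^{3/4}$. In the outer region $\chi\le N^{-K/4}$. Since $\|w\|_2\le C$, we obtain for $|\beta|\le2$
$$\|\delta^\beta\chi w-\xi^\beta\chi w\|_0\le CN^{|\beta|-1/4}\|\chi w\|_0+CN^{2-K/4}.$$
Among the $\beta$ with $|\beta|=2$, only $\beta=2e_n$ has $\xi^\beta\ne0$, and $\cL_{2e_n}(0)=\cS$. Put $v(\tau)=\chi w(\tau/N^2)$ for $0\le\tau\le\tau_N$. By \eqref{weq} and \eqref{apriori} we have $v'=\cS v+f$, where
\begin{align*}
\|f\|_0&\le CN^{-1/4}\|v\|_0+CN^{-K/4}+CN^{-s-2}(\log N)^r\\
&\le CN^{-1/4}\big(\|v\|_0+\varepsilon\big).
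\end{align*}
On the frequencies of $y_N$ we have $\chi=1+O(N^{-1/4})$, and on those of $y_N^*$ we have $\chi=O(N^{-K/2})$. Hence
$$\|v(0)-\varepsilon y_N\|_0\le C\varepsilon N^{-1/4}.$$

\smallskip\noindent\emph{Step 4: growth.}
Since $N^{-1/4}\tau_N\to0$, Duhamel's formula, \eqref{upper} and Gronwall's lemma give $\|v(\tau)\|_0\le C\varepsilon e^{\Lambda\tau}$. Inserting this into Duhamel's formula again, we find
$$\|v(\tau_N)-\varepsilon e^{\tau_N\cS}y_N\|_0\le C\varepsilon N^{-1/4}\tau_Ne^{\Lambda\tau_N}\le C\varepsilon N^{s-1/8}\log N .$$
By \eqref{lower}, for large $N$,
$$\|w(t_N)\|_0\ge\|v(\tau_N)\|_0\ge\tfrac12\varepsilon N^s=\frac1{2N}.$$
This contradicts \eqref{apriori}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $h=h^*\in\Ai$ be non-central. Assume one of the following.
\begin{enumerate}
\item[(A)] The flow is that of any natural rule in the Hermitian case, $n\ge2$, and $\|h\|<\varepsilon_0$.
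\item[(B)] The flow is that of any natural rule in the symmetric case with unitary Hodge star, $n=3$, and $\|h\|<\varepsilon_0$.
\item[(C)] The flow is the standard Hermitian flow with $n=2$ or $3$, or the standard symmetric flow, and $h$ is arbitrary.
\end{enumerate}
Here $\varepsilon_0>0$ depends only on the rule. Let $s\ge n+6$ and $r=(s+n)/2+3$. Then $e^{-2h}I$ has a neighbourhood $\cU$, open in the operator norm, with the following properties.
\begin{enumerate}
\item[(1)] The metrics in $\cU\cap H^s$ which are initial values of a solution of class $H^r$ form a meagre set in the $H^s$ topology.
\item[(2)] Every smooth $g_*\in\cU$ is the $H^s$ limit of smooth metrics $g_N$ for which there are $t_N\to0$ and $M_N\to\infty$ such that no solution starting at $g_N$ exists on $[0,t_N]$ with $H^r$ norm at most $M_N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\cU=\cU_s$. It contains $e^{-2h}I$ by Lemma \ref{inU}. Assertion (2) follows from Proposition \ref{inflation}, with $g_N=g_*+w_N$.

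For a positive integer $M$, let $X_M$ be the set of metrics in $\cU\cap H^s$ from which there is a solution on $[0,1/M]$ bounded by $M$ in $H^r$. The set in (1) is the union of the $X_M$. Let $g_*\in\cU$ be smooth. By Proposition \ref{inflation}, for large $N$ the $H^s$ ball of radius $N^{-s-2}$ around $g_*+w_N$ does not meet $X_M$. The centres of these balls converge to $g_*$ in $H^s$, and smooth metrics are dense. So each $X_M$ is nowhere dense.
\end{proof}

\begin{corollary}
Suppose that $\theta$ has a non-integral entry, and consider any of the flows in Theorem \ref{main}. For every $s\ge n+6$, the flat metric is an $H^s$ limit of metrics from which no solution of class $H^{(s+n)/2+3}$ starts.
\end{corollary}

\begin{proof}
If $\theta_{jk}\notin\mathbb Z$, then $h=\eta(u_j+u_j^*)$ is non-central for $\eta>0$. Apply Theorem \ref{main}(1) and Baire's theorem, and let $\eta\to0$.
\end{proof}

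\begin{remark}\label{scope}
The theorem has three limits.

First, the loss of derivatives that we can allow is set by the quadratic remainder in \eqref{weq}. For smooth data, part (2) rules out a priori estimates with a smaller loss. We do not prove that some $C^\infty$ metric has no $C^\infty$ solution.

Second, in the symmetric case the hypothesis on the Hodge star is used to obtain $\kappa<\cosh\alpha$ in Lemma \ref{vector}. If one symmetrizes the standard Hermitian flow without changing $W_2$, then $\kappa=\cosh\alpha$ and the vector block vanishes. Our theorem says nothing about that equation. No such hypothesis is needed in the Hermitian case, where the instability is of first order in $\alpha$.

Third, adding a gauge fixing term, as in \cite{DeTurck}, changes the symbol. On a manifold the modified equation is carried back to the Ricci flow by diffeomorphisms. Our theorem concerns the Ricci flow itself and does not apply to such modified equations.
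\end{remark}

\begin{appendices}
\section{Computations for the standard flows}

Here we prove Proposition \ref{standard}. For the standard flows $\psi$ is the identity, followed by symmetrization in the symmetric case.

Let $X$ be traceless. Then $\nu$ does not vary, so $B=0$ and $A=-X$. The variation of $\log g$ is $(\alpha/\sinh\alpha)\,e^{ix_n}\epsilon_{12}\otimes X$. The divided difference of the exponential between $\log a^{-4}$ and $\log b^{-4}$ is $(ab)^{-2}\sinh(2\alpha)/(2\alpha)$. Hence $A'=\kappa A$ with $\kappa=\cosh\alpha$ for the standard Hermitian flow. For the standard symmetric flow $\kappa=1$. When $X=I$, we obtain $B,A,A'$ by differentiating $W_p=\sigma^{n-2p}$, where the coefficient of $\dot\sigma$ is $ab/(a+b)$.

\medskip\noindent\emph{Dimension two.}
By Lemma \ref{vector} the vector block has eigenvalues $\pm2\Upsilon$. For $ab=1$,
$$e^\alpha J_-=\int_0^1\frac{y^2\,dy}{y+(1-y)e^{-2\alpha}}$$
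is strictly increasing in $\alpha$, so $\Upsilon\neq0$ for $\alpha\ne0$. For $X=I$ we have $B=1$, $A=0$ and $A'=-\frac12I$, and \eqref{M} gives $\cM=(2J-J_0)I$. The scalar block is thus triangular, and all eigenvalues are real.

\medskip\noindent\emph{Dimension three.}
The substitution $y\mapsto\mu$ turns the integrals into rational functions. In units of $ab/(15(a+b)^3)$ they are
$$J_0=-10,\qquad J=4(\rho+3),\qquad e^{\pm\alpha}J_\mp=6e^{\pm2\alpha}+18e^{\pm\alpha}+16,\qquad \Upsilon=6(\rho+3)\sinh\alpha .$$
We measure $\cM$ in the same units, and $\bs$ in units of $2\sqrt{ab}/(15(a+b)^3)$.

By Lemma \ref{vector}, the largest eigenvalue of the vector block is $(\rho+3)(\rho-2)$ for the symmetric flow and $6(\rho+3)|\sinh\alpha|$ for the Hermitian flow. Since $2|\sinh\alpha|\geq\rho-2$, in both cases it is at least
\begin{equation}\label{vectorbound}
(\rho+3)(\rho-2),
\end{equation}
which is positive for $a\ne b$.

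For the scalar block we use the basis $I$, $Z={\rm diag}(1,1,-2)$. If $X=I$, then $A=(\rho+2)^{-1/2}I$, $A'=-\frac12A$ and $B=(\rho+1)(\rho+2)^{-1/2}$. Formula \eqref{M} gives
\begin{equation}\label{conformal}
\cM=10\sqrt{\rho+2}\,\big(3I+(\rho+1)E_{33}\big).
\end{equation}
If $X=Z$, then $\cM$ is diagonal, with
\begin{align*}
\cM_{11}=\cM_{22}&=2\rho^2+14\rho+34-2\kappa(\rho+3),\\
\cM_{33}&=8\rho^2+32\rho+44-4\kappa(\rho+3).
\end{align*}
By \eqref{s}, the trace of the scalar block is
$$-\tfrac{10}3(\rho+10)\sqrt{\rho+2}+\tfrac13\big(6\rho^2+18\rho+10-2\kappa(\rho+3)\big).$$
Non-real eigenvalues can occur only in this block, and their real part is half of its trace. As $\kappa\ge1$ and $\rho\ge2$, half the trace is at most
$$\rho^2-\tfrac23\rho-\tfrac{98}3<(\rho+3)(\rho-2)-20 .$$
Comparison with \eqref{vectorbound} completes the proof. \qed

\medskip
Finally, \eqref{conformal} can be compared with the literature. Restoring the units, it says that the principal part of the variation of $\ricden$ under a change of the Weyl factor $\sigma$ is
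$$\frac{\sqrt{ab}}{12\pi^{3/2}(a+b)}\Big(3I+\frac{a^2+ab+b^2}{ab}\,E_{33}\Big)\,\delta_3^2\dot\sigma .$$
This agrees with the terms containing the one variable functions $K$ and $F$ in \cite[Theorem 3.6]{DGK}, whose argument is $3\log(a/b)$ in our notation.
\end{appendices}

\end{document}
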